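\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Pr}{\mathbb{P}}

\begin{document}

\title{The rate of escape and the $L_p$ compression of the Basilica group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every symmetric, finitely supported, generating random walk on the Basilica group satisfies $t^{2/3}\lesssim \E|W_t|\lesssim t^{2/3}(\log t)^2$. Its escape exponent, for which Bartholdi and Vir\'ag obtained the upper bound $\frac56$, is therefore $\frac23$. We also show that the $L_p$ compression exponent of the Basilica group equals $\frac12$ for every $p\in[1,2]$. The obstruction to embeddings applies as well to the first Grigorchuk group and to the Gupta--Sidki groups, whose $L_1$ compression exponents are shown to be at most $\frac12$.
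\end{abstract}

\section{Introduction}

Let $G$ be a finitely generated group with word length $|\cdot|$, and let $\mu$ be a symmetric probability measure whose support is finite and generates $G$. The $\mu$-random walk is $W_t=s_1\cdots s_t$, where $s_1,s_2,\ldots$ are independent with law $\mu$. Its rate of escape is the function $t\mapsto\E|W_t|$. For a Banach space $Z$, the compression exponent $\alpha^*_Z(G)$ of Guentner and Kaminker~\cite{GK} is the supremum of those $\alpha\ge0$ such that some Lipschitz map $f:G\to Z$ satisfies $\|f(g)-f(h)\|\gtrsim|g^{-1}h|^\alpha$ for all distinct $g,h$. We abbreviate $\alpha_p^*=\alpha_{L_p}^*$. These two ways of measuring a group are related. If $G$ is amenable and $\E|W_t|\gtrsim t^\beta$, then by~\cite{ANP,NP08},
\begin{equation}\label{eq:markov}
\alpha_p^*(G)\le\frac{1}{\min\{p,2\}\,\beta}.
\end{equation}

Groups have been constructed with a wide range of prescribed escape rates and compression exponents~\cite{AV,Aus,BE,BZ}. These constructions come with good control of the word metric. Much less is known about groups that are given by an automaton. Here we study the {\em Basilica group} $\B$ of Grigorchuk and \.Zuk~\cite{GZ}, which is the iterated monodromy group of $z^2-1$. It is generated by the two automorphisms of the rooted binary tree defined recursively by
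\begin{equation}\label{eq:def}
a=(e,b),\qquad b=(e,a)\e,
\end{equation}
where $e$ is the identity and $\e$ exchanges the two halves of the tree.

Bartholdi and Vir\'ag~\cite{BV} proved that $\B$ is amenable by showing that a random walk on it escapes at a sublinear rate. For the self-similar step distribution that they used, they obtained the bound $\E|W_t|\lesssim t^{5/6}$. Their method has since been extended to large classes of groups~\cite{Kai,BKN,AAMV,MNZ}. These works estimate the entropy of the walk by estimating the sections of $W_t$, that is, the automorphisms that it induces on subtrees. To our knowledge the exponent $\frac56$ has not been improved, and the true exponent has remained unknown. In Section~\ref{sec:speed} we determine it. For every $\mu$ as above and every $t\ge2$,
\begin{equation}\label{eq:intro speed}
t^{2/3}\lesssim\E|W_t|\lesssim t^{2/3}(\log t)^2.
\end{equation}

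The lower bound is the easier half of~\eqref{eq:intro speed}. To see what is at issue in the upper bound, take $t\asymp2^{3k/2}$. At this time a typical one of the $2^k$ sections of $W_t$ at level $k$ has bounded length. Creating a single such section can take about $2^{k/2}$ steps, so creating them one after another gives a word of length about $t$, which is useless. One has to work on many sections at once. This is possible only if the words in neighboring subtrees are synchronized, since the exponent sums of $a$ in the two sections of any element differ by at most $1$. In Section~\ref{sec:tours} we observe that {\em positive} words with equal letter counts can always be synchronized, and that the result is again a positive word, up to a fixed factor. We then decompose an arbitrary element into such words, one level of the tree at a time.

By~\eqref{eq:markov} and~\eqref{eq:intro speed} we have $\alpha_2^*(\B)\le\frac34$. In the other direction, a theorem of Gournay~\cite{Gou}, applied to the return probability estimate of~\cite{BV}, gives $\alpha_2^*(\B)\ge\frac15$. Neither bound is sharp. We prove that
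\begin{equation}\label{eq:intro comp}
\alpha_p^*(\B)=\frac12\qquad\text{for all }p\in[1,2].
\end{equation}
Observe that the right-hand side of~\eqref{eq:markov} is never smaller than $1/p$ in this range. Thus for $p<2$ no estimate on the rate of escape could give~\eqref{eq:intro comp} through~\eqref{eq:markov}, and for $p=1$ that inequality gives nothing.

The embedding for~\eqref{eq:intro comp} is constructed in Section~\ref{sec:embed}, and the matching obstruction is proved in Section~\ref{sec:upper}. The latter comes from the fact that automorphisms supported on disjoint subtrees commute. The parts of a cocycle that belong to different subtrees satisfy an inequality of Bessel type. As a result, carrying a subtree along a simple path of length $n$ changes its part of the cocycle by only $O(\sqrt n)$. Self-similarity lets us iterate this gain. The argument is not special to $\B$, and it also shows that
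\begin{equation}\label{eq:intro branch}
\alpha_1^*(G)\le\frac12
\end{equation}
when $G$ is the first Grigorchuk group or a Gupta--Sidki group.

\section{Preliminaries}

Let $X$ be a finite alphabet. Automorphisms of the tree of finite words over $X$ act on the right. The {\em section} $g_v$ of an automorphism $g$ at a word $v$ is defined by $(vw)\cdot g=(v\cdot g)(w\cdot g_v)$, so that $(gh)_v=g_vh_{v\cdot g}$. We write $\iota_v(h)$ for the automorphism that has section $h$ at $v$ and fixes all words not beginning with $v$. Except in the general statements of Section~\ref{sec:upper}, $X=\{0,1\}$. In that case we write $g=(g_0,g_1)$ if $g$ fixes the two letters, and $g=(g_0,g_1)\e$ otherwise. We refer to~\cite{Nek} for background.

The word length on $\B$ is taken with respect to $\{a^{\pm1},b^{\pm1}\}$. We also use the weighted word length $\ell$ in which $a^{\pm1}$ has weight $\sqrt2$ and $b^{\pm1}$ has weight $1$. The group $\B$ is amenable~\cite{BV}, and its abelianization is free abelian on the images of $a$ and $b$~\cite{GZ}. Thus the exponent sums of $a$ and of $b$ define homomorphisms $A,B:\B\to\Z$, whose common kernel is the commutator subgroup $\B'$.

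From~\eqref{eq:def} we get $|g_0|+|g_1|\le|g|$, and for $i\in\Z$,
\begin{equation}\label{eq:identities}
\begin{aligned}
b^{2i}&=(a^i,a^i),&b^{2i}ab^{-2i}&=(e,a^iba^{-i}),\\
b^{2i+1}&=(a^i,a^{i+1})\e,\qquad&b^{2i+1}ab^{-2i-1}&=(a^iba^{-i},e).
\end{aligned}
\end{equation}
A word for $g$ can be rewritten as a product of conjugates $b^ja^{\pm1}b^{-j}$, one for each letter $a^{\pm1}$, followed by $b^{B(g)}$. We call $j$ the height of the letter. It follows that $g=(g_0,g_1)\e^{B(g)}$ and
\begin{equation}\label{eq:AB}
A(g_0)=\lfloor B(g)/2\rfloor,\qquad A(g_1)=\lceil B(g)/2\rceil,\qquad B(g_0)+B(g_1)=A(g).
\end{equation}

The formula $\sigma(g)=(a^{A(g)},g)$ defines an endomorphism of $\B$ with $\sigma(a)=b^2$ and $\sigma(b)=a$. Hence $\ell(\sigma(g))\le\sqrt2\,\ell(g)$. If $A(u)=A(w)=0$, then $\sigma(w)\,b\,\sigma(u)\,b=(ua,wa)$. Multiplying such identities, we see that whenever all the $u_i$ and $w_i$ lie in the kernel of $A$,
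\begin{equation}\label{eq:merge}
\big(u_0au_1\cdots au_p,\ w_0aw_1\cdots aw_p\big)=\left(\prod_{i=0}^p\sigma(w_i)\,b\,\sigma(u_i)\,b\right)b^{-2}.
\end{equation}
The first lemma records the standard contraction and branching properties of $\B$, with the constants that we need.

\begin{lem}\label{lem:length}
If $g_0,g_1\in\B$ and $A(g_0)=A(g_1)$, then $(g_0,g_1)\in\B$. In particular $\iota_v(\B')\subseteq\B'$ for every $v$. Moreover, for $g\in\B$ and $v\in X^k$,
\begin{align}
\ell(g)&\le\sqrt2\,\big(\ell(g_0)+\ell(g_1)\big)+5,\label{eq:up}\\
\ell(g_v)&\le2^{-k/2}\ell(g)+5.\label{eq:down}
\end{align}
\end{lem}

\begin{proof}
Let $p=A(g_0)=A(g_1)$. Passing to inverses, we may assume that $p\ge0$. Take words of minimal weight for $g_0$ and $g_1$, and cut each of them where the exponent sum of $a$ first reaches $1,\ldots,p$. Then~\eqref{eq:merge} expresses $(g_0,g_1)$ as a word of weight at most $\sqrt2(\ell(g_0)+\ell(g_1))+2$. This gives the first assertion, and the second follows from~\eqref{eq:AB}. It also gives~\eqref{eq:up}: if $B(g)$ is odd, apply the bound just obtained to $gb^{-1}=(g_0,g_1a^{-1})$.

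Suppose next that a word for $g$ has $n_a$ letters $a^{\pm1}$ and $n_b$ letters $b^{\pm1}$. By~\eqref{eq:identities}, $g_1$ is the product of the elements $a^ib^{\pm1}a^{-i}$ coming from the letters of even height $2i$, followed by $a^{\lceil B(g)/2\rceil}$. The section $g_0$ is obtained in the same way from the odd heights. After adjacent powers of $a$ are combined, each of these words has at most $n_a$ letters $b^{\pm1}$ and at most $n_b/2+1$ letters $a^{\pm1}$. Therefore $\ell(g_x)\le\ell(g)/\sqrt2+\sqrt2$ for $x\in X$, and~\eqref{eq:down} follows by iteration.
\end{proof}

If $\B$ acts on the right on a set $Y$, we let $d$ be the distance in the Schreier graph with respect to $a,b$. The group then acts on $X^k\times Y$ by
$$
(v,y)g=(v\cdot g,\ yg_v).
$$
As $\B$-sets, $X^{k+1}\times Y=X\times(X^k\times Y)$ and $X^k\times X^i=X^{k+i}$.

\begin{lem}\label{lem:dist}
For $v,v'\in X^k$ and $y,y'\in Y$ we have $d\big((v,y),(v',y')\big)\lesssim2^{k/2}\big(1+d(y,y')\big)$.
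\end{lem}

\begin{proof}
For a point $z$ of any $\B$-set we have $(0,z)b=(1,z)$ and $(1,z)\sigma(g)=(1,zg)$. By induction, an element of weight at most $\sum_{i<k}2^{i/2}$ takes $(v,y)$ to $(1^k,y)$. The element $\sigma^k(g)$ takes $(1^k,y)$ to $(1^k,yg)$ and has weight at most $2^{k/2}\ell(g)$.
\end{proof}

We end the preliminaries by lifting Lipschitz functions from $Y$ to $X^k\times Y$. The lifted function changes slowly, and only above a small part of $X^k$.

\begin{lem}\label{lem:lift}
There are sets $C_k\subseteq X^k$ with $|C_k|\lesssim2^{k/2}$ that have the following property. For every $1$-Lipschitz function $F$ from a $\B$-set $Y$ to a Hilbert space there is a function $F_k$ on $X^k\times Y$ such that for all $(v,y)$ and $s\in\{a^{\pm1},b^{\pm1}\}$,
$$
\|F_k(v,y)-F(y)\|\le2\qquad\text{and}\qquad\big\|F_k\big((v,y)s\big)-F_k(v,y)\big\|\lesssim2^{-k/2}\mathbf 1_{C_k}(v).
$$
\end{lem}

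\begin{proof}
Set $F_0=F$, and for $z\in X^k\times Y$ put
$$
F_{k+1}(1,z)=F_k(z),\qquad F_{k+1}(0,z)=\frac{F_k(z)+F_k(za^{-1})}2.
$$
With the notation $\nabla_sF(z)=F(zs)-F(z)$, the recursion~\eqref{eq:def} gives
\begin{align*}
\nabla_aF_{k+1}(0,z)&=0,&\nabla_aF_{k+1}(1,z)&=\nabla_bF_k(z),\\
\nabla_bF_{k+1}(0,z)&=\tfrac12\nabla_aF_k(za^{-1}),&\nabla_bF_{k+1}(1,z)&=\tfrac12\nabla_aF_k(z).
\end{align*}
Let $n_k(a)=2^{\lfloor k/2\rfloor}$ and $n_k(b)=2^{\lceil k/2\rceil}$. By induction, for $s\in\{a,b\}$ the vector $\nabla_sF_k(v,y)$ has norm at most $1/n_k(s)$, and it vanishes unless $v$ lies in a set $C_k(s)$ of size at most $n_k(s)$ that does not depend on $F$ or $Y$. Take $C_k$ to be the union of the sets $C_k(s)$ and $C_k(s)\cdot s$. Finally, $\|F_{k+1}(x,z)-F_k(z)\|\le1/(2n_k(a))$, and the sum of these numbers over $k\ge0$ is $2$.
\end{proof}

\section{Word length and simultaneous tours}\label{sec:tours}

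In this section we bound the length of an element in terms of its sections.

\begin{thm}\label{thm:tours}
Let $g\in\B$ and $k\ge0$, and put $R=1+\max_{v\in X^k}|g_v|$. Then
$$
\sum_{v\in X^k}|g_v|\le|g|\lesssim2^kR(R+k).
$$
\end{thm}

For comparison, iterating~\eqref{eq:up} gives only $|g|\lesssim2^{3k/2}R$. For integers $p,q\ge0$ let $M(p,q)\subseteq\B$ be the set of products, in any order, of $p$ copies of $a$ and $q$ copies of $b$.

\begin{lem}\label{lem:positive}
Suppose that an automorphism $g$ fixes $X^k$ pointwise and that $g_v\in M(p,q)$ for every $v\in X^k$. Then $g\in\B$ and $|g|\le2^k(p+q+4)$.
\end{lem}

\begin{proof}
If $m_0,m_1\in M(p,q)$, we can apply~\eqref{eq:merge} with all the $u_i,w_i$ equal to nonnegative powers of $b$. This shows that
\begin{equation}\label{eq:positive}
(m_0,m_1)\in M(2q,2p+2)\,b^{-2}.
\end{equation}
Define $y_0=e$ and $y_{k+1}=b^{-2}(y_k,y_k)$. These are elements of $\B$ by Lemma~\ref{lem:length}. Define also $(p_0,q_0)=(p,q)$ and $(p_{k+1},q_{k+1})=(2q_k,2p_k+2)$. By induction on $k$, applied to $g_0$ and $g_1$ and followed by~\eqref{eq:positive}, every $g$ as in the statement lies in $M(p_k,q_k)y_k$. Here $p_k+q_k=2^k(p+q+2)-2$.

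The element $y_k$ does not depend on $p$ and $q$. Taking $p=q=0$ and $g=e$, we deduce that $|y_k|\le2^{k+1}$, and the lemma follows.
\end{proof}

\begin{cor}\label{cor:closed}
Let $r,N\ge1$ be integers. Suppose that an automorphism $g$ fixes $X^k$ pointwise. Suppose also that each $g_v$, $v\in X^k$, lies in $\B'$ and can be written as $s_1\cdots s_r$, where every $s_i$ is a power of $a$ or of $b$ and
$$
|A(s_1\cdots s_i)|\le N,\qquad|B(s_1\cdots s_i)|\le N\qquad(1\le i\le r).
$$
Then $g\in\B$ and $|g|\lesssim2^krN$.
\end{cor}

\begin{proof}
Fix $v$. Let $x_i=A(s_1\cdots s_i)$ and $y_i=B(s_1\cdots s_i)$, and put
$$
h_i=a^{N+x_i}b^{N+y_i},\qquad c_i=a^{N-x_i}b^{N-y_i}.
$$
Then $h_0=h_r=a^Nb^N$, so that $g_v=h_0^{-1}\big(\prod_{i=1}^rh_{i-1}s_ih_i^{-1}\big)h_0$. According to whether $s_i$ is a nonnegative or a negative power, write
$$
h_{i-1}s_ih_i^{-1}=(h_{i-1}s_ic_i)(h_ic_i)^{-1}\qquad\text{or}\qquad h_{i-1}s_ih_i^{-1}=(h_{i-1}c_{i-1})(h_is_i^{-1}c_{i-1})^{-1}.
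$$
In both cases this is an element of $M(2N,2N)M(2N,2N)^{-1}$. The pattern of this factorization is the same for all $v$. Hence $g$ is a product of $2r+2$ automorphisms, each of which, or its inverse, satisfies the hypothesis of Lemma~\ref{lem:positive} with $p=q\le2N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tours}]
The lower bound follows by iterating $|g_0|+|g_1|\le|g|$. For $h\in\B$ write $\overline h=a^{A(h)}b^{B(h)}$. By~\eqref{eq:AB},
\begin{equation}\label{eq:absize}
|A(g_v)|+|B(g_v)|\le2^{k-j}R\qquad\text{for }v\in X^j,\ j\le k.
\end{equation}
Let $g^{(j)}$ be the automorphism that acts on $X^j$ as $g$ does, and whose section at each $v\in X^j$ is $\overline{g_v}$. Thus $g^{(0)}=\overline g$ has length at most $2^kR$.

Fix $j<k$ and $v\in X^j$, and put $h=g_v$. By~\eqref{eq:identities} and~\eqref{eq:AB}, the section of $g^{(j+1)}$ at $v$ is
$$
\big(\overline{h_0},\overline{h_1}\big)\e^{B(h)}=b^{B(h)}(b^x,b^y)=b^{B(h)+1}a^xb^{-1}a^y,
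$$
where $x,y$ are the numbers $B(h_0),B(h_1)$ in some order. Therefore $g^{(j+1)}(g^{(j)})^{-1}$ fixes $X^j$ pointwise, and its section at $v$ is
$$
b^{B(h)+1}a^xb^{-1}a^yb^{-B(h)}a^{-A(h)}.
$$
This lies in $\B'$ because $x+y=A(h)$. By~\eqref{eq:absize}, Corollary~\ref{cor:closed} applies at level $j$ with $r=6$ and $N\lesssim2^{k-j}R$. It gives $|g^{(j+1)}(g^{(j)})^{-1}|\lesssim2^kR$.

Finally, $g(g^{(k)})^{-1}$ fixes $X^k$ pointwise, and its sections $g_v\overline{g_v}^{\,-1}$ are elements of $\B'$ of length at most $2R$. Corollary~\ref{cor:closed} with $r=N=2R$ bounds its length by $O(2^kR^2)$. Adding these $k+2$ estimates completes the proof.
\end{proof}

\section{The rate of escape}\label{sec:speed}

We can now prove~\eqref{eq:intro speed}. All implied constants in this section may depend on $\mu$.

\begin{thm}\label{thm:speed}
Let $\mu$ be a symmetric probability measure whose support is finite and generates $\B$. Then for all integers $t\ge2$,
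$$
t^{2/3}\lesssim\E|W_t|\lesssim t^{2/3}(\log t)^2.
$$
\end{thm}

Let $V_t=W_{N_t}$, where $N_t$ is an independent Poisson variable with mean $t$. The expectations of $|V_t|$ and $|W_t|$ differ by $O(\E|N_t-t|)=O(\sqrt t)$. Since $\E|W_t|>0$ for every $t\ge1$, it suffices to prove the two bounds for $V_t$ and large $t$.

For a square summable function $u$ on a $\B$-set, define
$$
Pu(z)=\sum_s\mu(s)u(zs),\qquad\D(u)=\langle u,(I-P)u\rangle=\frac12\sum_{z,s}\mu(s)\big(u(zs)-u(z)\big)^2.
$$
Since $a$ and $b$ are products of elements of the support of $\mu$, we have $\|\nabla_au\|_2^2+\|\nabla_bu\|_2^2\lesssim\D(u)$. By the Cauchy--Schwarz inequality along a geodesic,
\begin{equation}\label{eq:resistance}
\big(u(z)-u(z')\big)^2\lesssim d(z,z')\,\D(u).
\end{equation}
Given $k$, we follow all the sections of the walk at level $k$ through the function
$$
m_t(z)=\sum_{v\in X^k}\Pr\big[(v,e)V_t=z\big],\qquad z\in X^k\times\B.
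$$
By the symmetry of $\mu$ we have $m_t=\exp(t(P-I))m_0$. Also $\|m_0\|_2^2=2^k$. Since $V_t$ permutes $X^k$, we have $\sum_hm_t(v,h)=1$ for every $v$.

The next lemma is proved by Davies' method of exponential weights~\cite{Dav}.

\begin{lem}\label{lem:moment}
There is $k_0$ such that for $k\ge k_0$ and $t\le2^{3k/2}$,
$$
\sum_{v\in X^k}\E\exp\big(|(V_t)_v|\big)\lesssim2^k.
$$
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:lift} with $Y=\B$ and $F(h)=|h|$, and let $\Phi=2F_k$ and $u_t=\exp(\Phi)m_t$. Since $\Phi$ is Lipschitz, the operator $\exp(\Phi)P\exp(-\Phi)$ is bounded on $\ell_2$. Differentiating, and using the symmetry of $\mu$, we get
\begin{equation}\label{eq:davies}
\frac12\frac{d}{dt}\|u_t\|_2^2=-\D(u_t)+\sum_{z,s}\mu(s)\Big(\cosh\big(\Phi(zs)-\Phi(z)\big)-1\Big)u_t(z)u_t(zs).
\end{equation}
For $s$ in the support of $\mu$ and $z=(v,h)$, the difference $\Phi(zs)-\Phi(z)$ is $O(2^{-k/2})$. It vanishes unless both $v$ and $v\cdot s$ are within bounded distance of $C_k$, and there are $O(2^{k/2})$ such words. Put $U(v)=\|u_t(v,\cdot)\|_2$. The sum in~\eqref{eq:davies} is then $O\big(2^{-k/2}\max_vU(v)^2\big)$.

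The triangle inequality in $\ell_2(\B)$ shows that $\D(U)\le\D(u_t)$. Let $v\in X^k$ and $i\le k$. Among the $2^{k-i}$ words that share their last $i$ letters with $v$, there is a word $v'$ with $U(v')^2\le2^{i-k}\|u_t\|_2^2$. By Lemma~\ref{lem:dist} with $Y=X^i$ we have $d(v,v')\lesssim2^{(k-i)/2}$. So~\eqref{eq:resistance} gives
$$
U(v)^2\lesssim2^{i-k}\|u_t\|_2^2+2^{(k-i)/2}\D(u_t).
$$
Hence, for a constant $C$ depending only on $\mu$,
$$
\frac12\frac{d}{dt}\|u_t\|_2^2\le\big(C2^{-i/2}-1\big)\D(u_t)+C2^{i-3k/2}\|u_t\|_2^2.
$$
Take $i=k_0$, where $C2^{-k_0/2}\le1$. Since $|\Phi(v,h)-2|h||\le4$, we conclude that $\|u_t\|_2^2\lesssim\|u_0\|_2^2\lesssim2^k$ for $t\le2^{3k/2}$. Consequently,
$$
\sum_{v,h}m_t(v,h)\exp(|h|)\lesssim\sum_{v,h}u_t(v,h)\exp(-|h|)\le\|u_t\|_2\left(2^k\sum_{h\in\B}\exp(-2|h|)\right)^{1/2}\lesssim2^k.
$$
The last series converges because at most $4\cdot3^{n-1}$ elements have length $n\ge1$.
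\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
For the upper bound, let $k$ be the least integer with $2^{3k/2}\ge t$, and let $R=1+\max_{v\in X^k}|(V_t)_v|$. By Lemma~\ref{lem:moment} we have $\E\exp(R)\lesssim2^k$, and hence $\E R^2\lesssim k^2$. Theorem~\ref{thm:tours} now gives
$$
\E|V_t|\lesssim2^kk^2\lesssim t^{2/3}(\log t)^2.
$$

For the lower bound, note that for any $k$ the spectral theorem gives $\D(m_t)\le\|m_0\|_2^2/t=2^k/t$. By Lemma~\ref{lem:dist} and~\eqref{eq:resistance}, there is a constant $C$ such that
$$
\big(m_t(v,e)-m_t(v,a)\big)^2\le\frac{C2^{3k/2}}t\qquad\text{for all }v\in X^k.
$$
Choose the largest $k$ for which the right-hand side is at most $\frac14$. Since $m_t(v,e)+m_t(v,a)\le1$, we get $m_t(v,e)\le\frac34$. The expected number of nontrivial sections of $V_t$ at level $k$ is $\sum_v(1-m_t(v,e))$, so the lower bound in Theorem~\ref{thm:tours} yields $\E|V_t|\ge2^k/4\gtrsim t^{2/3}$.
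\end{proof}

\section{An embedding into Hilbert space}\label{sec:embed}

Since $L_2$ embeds isometrically into every $L_p$, the lower bound in~\eqref{eq:intro comp} is a consequence of the following theorem.

\begin{thm}\label{thm:embed}
There is a Lipschitz map $\Psi:\B\to L_2$ such that for all distinct $g,g'\in\B$,
$$
\|\Psi(g)-\Psi(g')\|\gtrsim\frac{|g^{-1}g'|^{1/2}}{\log\big(2|g^{-1}g'|\big)}.
$$
\end{thm}

The map records the sections of $g$ at every level, with a weight that vanishes where a generator could change them. Cutoffs of this kind are familiar from embeddings of lamplighter groups~\cite{NP08,NP11}.

Call a word {\em remote} if it has length at least $3$ and its last three letters are not $111$, $010$ or $101$. We claim that there is $r\ge3$ such that
\begin{equation}\label{eq:remote}
d(z,1^r)\ge6\qquad\text{for every remote }z\in X^r.
\end{equation}
Indeed, $a$ and $b$ have nontrivial sections only at the words $1^n$. So they change only finitely many letters of any infinite sequence other than $1^\infty$, while $1^\infty\cdot a=1010\ldots$ and $1^\infty\cdot b=0101\ldots$. Thus the set of sequences that are eventually equal to $1$ or eventually alternating is invariant under $\B$. The words within distance $5$ of $1^r$ are prefixes of the finitely many sequences $1^\infty\cdot g$ with $|g|\le5$, so for large $r$ none of them is remote.

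Fix such an $r$. For $j\ge r$, let $N_j(g)$ be the number of remote words $v\in X^j$ with $g_v\ne e$.

\begin{lem}\label{lem:remote}
For every $g\in\B$ we have $|g|\lesssim1+\sum_{j\ge r}2^{j/2}N_j(g)$.
\end{lem}

\begin{proof}
Let $\FF$ be the set of $h\in\B$ whose sections at all remote words are trivial. We first show that $\FF$ is finite. If $h\in\FF$ and $h_u\ne e$, then no prefix of $u$ is remote. So at each level $n\ge3$ the sections of $h$ are trivial, except perhaps at $1^n$ and at the two alternating words. An element of $\B$ is determined by its sections at level $n$: by~\eqref{eq:AB} they determine $B(h_u)$ for all shorter words $u$, and hence the action on $X^n$. Given a finite subset of $\FF$, by~\eqref{eq:down} we can choose $n$ so that all the level $n$ sections of its elements have weight at most $6$. Its cardinality is thus at most $|\{h:\ell(h)\le6\}|^3$, and so $\FF$ is finite.

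We may assume that the sum in the statement is finite. Let $T$ be the finite tree consisting of all words of length less than $r$, together with all prefixes of the words counted by the numbers $N_j(g)$. If $u\notin T$ then $g_u\in\FF$. Applying~\eqref{eq:up} at every vertex of $T$, we get
$$
\ell(g)\lesssim\sum_{u\in T}2^{|u|/2}\lesssim1+\sum_{j\ge r}N_j(g)\sum_{i\le j}2^{i/2}\lesssim1+\sum_{j\ge r}2^{j/2}N_j(g).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
For $z\in X^r$ let $f(z)=\max\{d(z,1^r)-1,0\}$, and define $F:X^r\times\B\to\ell_2(\B)$ by $F(z,h)=f(z)\delta_h$. This function is $1$-Lipschitz. Indeed, for $s\in\{a,b\}$ we have $(z,h)s=(z\cdot s,h)$ unless $z=1^r$, and in that case $f(z)=f(z\cdot s)=0$. For $j\ge r$, Lemma~\ref{lem:lift} provides a function $F_{j-r}$ on $X^j\times\B$. Set
$$
\Psi_j(g)=2^{j/4}\bigoplus_{v\in X^j}\Big(F_{j-r}(v\cdot g,g_v)-F_{j-r}(v,e)\Big).
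$$
Multiplying $g$ on the right by a generator changes $O(2^{j/2})$ of the summands, each by $O(2^{-j/2})$. Hence the maps $\Psi_j$ are uniformly Lipschitz.

Let $h=g^{-1}g'\ne e$. Suppose that $v\cdot g$ is remote and $h_{v\cdot g}\ne e$. Then $g'_v=g_vh_{v\cdot g}\ne g_v$. Let $z$ and $z'$ consist of the last $r$ letters of $v\cdot g$ and of $v\cdot g'$. By~\eqref{eq:remote},
$$
\big\|F_{j-r}(v\cdot g,g_v)-F_{j-r}(v\cdot g',g'_v)\big\|\ge\big\|f(z)\delta_{g_v}-f(z')\delta_{g'_v}\big\|-4\ge f(z)-4\ge1.
$$
It follows that
$$
2^{j/2}N_j(h)\le\|\Psi_j(g)-\Psi_j(g')\|^2\lesssim|h|^2.
$$
In particular, $N_j(h)=0$ unless $j\lesssim\log(2|h|)$. The map $\Psi(g)=\delta_g\oplus\bigoplus_{j\ge r}j^{-1}\Psi_j(g)$ is Lipschitz, and by Lemma~\ref{lem:remote},
$$
\|\Psi(g)-\Psi(g')\|^2\ge2+\sum_{j\ge r}\frac{2^{j/2}N_j(h)}{j^2}\gtrsim\frac{|h|}{\log^2(2|h|)}.\qedhere
$$
\end{proof}

\section{Compression upper bounds for groups acting on rooted trees}\label{sec:upper}

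In this section $X$ is any alphabet with at least two letters, and $G$ is a group of tree automorphisms that is transitive on every level and is generated by a {\em bounded automaton}. The latter means that $G$ has a finite symmetric generating set $S$, closed under taking sections, such that the number of $v\in X^m$ with $s_v\ne e$ for some $s\in S$ is bounded in $m$. Such groups are amenable~\cite{BKN}. We denote by $D_m$ the diameter of the Schreier graph of $X^m$. We also fix a subgroup $K\le G$ such that $\iota_x(K)\subseteq K$ for all $x\in X$.

A Banach space $Z$ will be called {\em $\kappa$-convex}, where $\kappa>0$, if
\begin{equation}\label{eq:convex}
\|x\|^2+\kappa\|y\|^2\le\frac{\|x+y\|^2+\|x-y\|^2}2\qquad\text{for all }x,y\in Z.
\end{equation}
For $p\in(1,2]$ the space $L_p$ is $(p-1)$-convex~\cite{BCL}.

\begin{thm}\label{thm:upper}
Assume either that $G=\B$, or that $K$ has finite index in $G$ and finite abelianization. Then $\alpha_Z^*(G)\le\frac12$ for every $\kappa$-convex space $Z$, and $\alpha_p^*(G)\le\frac12$ for every $p\in[1,2]$.
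\end{thm}

The first Grigorchuk group and the Gupta--Sidki groups are generated by bounded automata and are regular branch~\cite{BGS}, so $K$ can be chosen to have finite index. Since they are torsion groups, $K$ then has finite abelianization. Thus Theorem~\ref{thm:upper} contains~\eqref{eq:intro branch}, and together with Theorem~\ref{thm:embed} it gives~\eqref{eq:intro comp}.

By a {\em cocycle} we mean a map $\beta:G\to Z$ with $\beta(gh)=\beta(g)+\pi(g)\beta(h)$, where $\pi$ is a representation of $G$ by linear isometries of $Z$. We write $\|\beta\|=\max_{s\in S}\|\beta(s)\|$. Naor and Peres~\cite[Theorem 9.1]{NP11} proved that a map from a finitely generated amenable group to $Z$ can be replaced by a cocycle that satisfies the same upper and lower bounds on distances, and takes values in a space finitely representable in $\ell_2(Z)$. Such a space inherits~\eqref{eq:convex}. It is therefore enough to study cocycles in $\kappa$-convex spaces, and we fix $\kappa$ from now on.

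\subsection{The part of a cocycle that belongs to a subtree}

We shall split a cocycle with the help of commuting subgroups. This device is due to Shalom~\cite{Sha} for Hilbert spaces, and was developed for uniformly convex spaces in~\cite{BFGM}.

The space $Z$ is reflexive and every subgroup $H\le G$ is amenable. By the mean ergodic theorem, the averages of $\pi$ over a F\o lner sequence of $H$ converge strongly to a contractive projection $E_H$. Its range is the space of $H$-invariant vectors, and its kernel is the closed span of the vectors $z-\pi(h)z$ with $h\in H$. In particular $\pi(g)E_H\pi(g)^{-1}=E_{gHg^{-1}}$, and $E_HE_{H'}=E_H$ when $H'\le H$. Moreover, $E_H$ commutes with every bounded operator that commutes with $\pi(H)$.

For $v\in X^m$ let $G_v$ be the stabilizer of $v$, and let $N_v\le G_v$ consist of the elements whose section at $v$ is trivial. Let $R_v\le G_v$ consist of the elements that fix all words not beginning with $v$. The groups $N_v$ and $R_v$ commute, and $R_w\le N_v$ for $w\in X^m\setminus\{v\}$. Define
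$$
Q_v=(I-E_{R_v})E_{N_v}.
$$
These operators satisfy $Q_v\pi(g)=\pi(g)Q_{v\cdot g}$ for all $g\in G$.

\begin{lem}\label{lem:bessel}
For every $z\in Z$ we have $\sum_{v\in X^m}\|Q_vz\|^2\le\frac2\kappa\|z\|^2$.
\end{lem}

\begin{proof}
If $E$ is a contractive projection, then $\|(z+Ez)/2\|\ge\|Ez\|$. So~\eqref{eq:convex}, with $x=(z+Ez)/2$ and $y=(z-Ez)/2$, gives
\begin{equation}\label{eq:pyth}
\frac\kappa2\|z-Ez\|^2\le\|z\|^2-\|Ez\|^2.
\end{equation}
Enumerate $X^m$ as $v_1,v_2,\ldots$, and set $z_0=z$ and $z_i=E_{R_{v_i}}z_{i-1}$. Then $E_{N_{v_i}}z_{i-1}=E_{N_{v_i}}z$, and therefore $Q_{v_i}z=E_{N_{v_i}}(z_{i-1}-z_i)$. By~\eqref{eq:pyth} we have $\|Q_{v_i}z\|^2\le\frac2\kappa(\|z_{i-1}\|^2-\|z_i\|^2)$. It remains to sum over $i$.
\end{proof}

\begin{lem}\label{lem:root}
For every $h\in[K,K]$ there is a constant $C_h$, independent of $m$ and $\beta$, such that for all $m\ge1$ and $v\in X^m$,
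$$
\big\|E_{N_v}\beta(\iota_v(h))\big\|\le C_h\sqrt{D_m}\,\|\beta\|.
$$
\end{lem}

\begin{proof}
The restriction of $E_{R_v}E_{N_v}\beta$ to $R_v$ is a homomorphism to the additive group of $Z$. It vanishes at $\iota_v(h)\in[R_v,R_v]$, so we have to estimate $Q_v\beta(\iota_v(h))$.

Since $Q_v$ commutes with $\pi(G_v)$, the map $Q_v\beta$ is a cocycle on $G_v$. For $n\in N_v$ and $g\in R_v$, the relation $ng=gn$ gives
\begin{equation}\label{eq:commute}
(I-\pi(n))\beta(g)=(I-\pi(g))\beta(n).
\end{equation}
Applying $E_{N_v}$, we see that $E_{N_v}\beta(n)$ is $R_v$-invariant. Hence $Q_v\beta$ vanishes on $N_v$.

Choose a spanning tree of geodesics from $v$ in the Schreier graph of $X^m$. The corresponding Schreier generators of $G_v$ are words $w=s_1\cdots s_q$ with $q\le2D_m+1$, whose paths $v_i=v\cdot s_1\cdots s_i$ visit each vertex at most twice. For such a word,
$$
Q_v\beta(w)=\sum_{i=1}^q\pi(s_1\cdots s_{i-1})\,Q_{v_{i-1}}\beta(s_i).
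$$
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:bessel},
\begin{equation}\label{eq:loop}
\|Q_v\beta(w)\|^2\le2q\sum_{s\in S}\sum_{u\in X^m}\|Q_u\beta(s)\|^2\le\frac{4|S|(2D_m+1)}\kappa\|\beta\|^2.
\end{equation}

Because the automaton is bounded, the sections $w_v=\prod_i(s_i)_{v_{i-1}}$ of these generators lie in a ball of $G$ whose radius does not depend on $m$ or $v$. They generate a group that contains $h$, since $\iota_v(h)\in G_v$. The ball has only finitely many subsets. Hence $h$ is a product of a number of these sections and their inverses that is bounded in terms of $h$ alone. The corresponding product of Schreier generators equals $\iota_v(h)$ modulo $N_v$, and the lemma follows from~\eqref{eq:loop}.
\end{proof}

\subsection{Iteration}

Lemma~\ref{lem:root} controls only a projection of the cocycle. We now replace this projection by a finite average. That changes the cocycle by a bounded amount, so the estimate can be repeated.

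\begin{prop}\label{prop:iterate}
Let $L\le G$ be a subgroup of finite index containing $[K,K]$, and let $\theta:L\to[K,K]$ be a homomorphism. For a word $v$, let $\Theta_v=\iota_v\circ\theta$, which is an endomorphism of $L$. There is a constant $C$ with the following property. For every $m\ge1$, every cocycle $\beta$ in a $\kappa$-convex space, every $g\in L$ and all $v_1,\ldots,v_j\in X^m$,
$$
\big\|\beta\big(\Theta_{v_1}\circ\cdots\circ\Theta_{v_j}(g)\big)\big\|\lesssim\big(C\sqrt{D_m}\big)^j\|\beta\|,
$$
where the implied constant may depend on $m$ and $g$, but not on $j$ or the $v_i$.
\end{prop}

\begin{proof}
Choose representatives $t_1=e,t_2,\ldots,t_q$ for the right cosets of $L$. For $g\in G$ write $t_ig=c_i(g)t_{i\cdot g}$ with $c_i(g)\in L$, and let $T=\{c_i(s):i\le q,\ s\in S\}$. Take $C\ge2$ strictly larger than the constants $C_{\theta(h)}$, $h\in T$, of Lemma~\ref{lem:root}. Fix $m$ and put $\Lambda=C\sqrt{D_m}$.

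We claim that there is $\rho<\infty$ with the following property. For every $v\in X^m$ and every cocycle $\beta$ in a $\kappa$-convex space, there is a probability measure $\nu$ on $\{n\in N_v:|n|\le\rho\}$ such that
\begin{equation}\label{eq:finite average}
\big\|\pi(\nu)\beta(\Theta_v(h))\big\|\le\Lambda\|\beta\|\qquad\text{for all }h\in T,
\end{equation}
where $\pi(\nu)=\sum_n\nu(n)\pi(n)$. If not, then for some $v$ there are cocycles $\beta_1,\beta_2,\ldots$ with $\|\beta_i\|=1$ such that the property fails for $\beta_i$ with $\rho=i$. Their ultraproduct $\beta_\infty$ along a free ultrafilter is a cocycle in a $\kappa$-convex space, with $\|\beta_\infty\|=1$. By Lemma~\ref{lem:root} and the mean ergodic theorem, the uniform measure $\nu$ on some finite subset of $N_v$ satisfies~\eqref{eq:finite average} for $\beta_\infty$ with strict inequality. The same $\nu$ then works for infinitely many $\beta_i$, which is a contradiction.

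Given $\beta$ and $v$, choose such a $\nu$ and define $\gamma(g)=\pi(\nu)\beta(\Theta_v(g))$ for $g\in L$. Since $\Theta_v(L)\subseteq R_v$ commutes with $N_v$, this is a cocycle on $L$ for the representation $\pi\circ\Theta_v$. By~\eqref{eq:commute},
$$
\|\beta(\Theta_v(g))-\gamma(g)\|\le2\rho\|\beta\|\qquad\text{for all }g\in L.
$$
Now induce $\gamma$ to $G$ by setting $\beta'(g)=\big(\gamma(c_i(g))\big)_{i\le q}$. This is a cocycle in the $\kappa$-convex space $\ell_2^q(Z)$, for the representation $(\pi'(g)z)_i=\pi(\Theta_v(c_i(g)))z_{i\cdot g}$. Using~\eqref{eq:finite average} and the fact that $c_1(g)=g$ on $L$, we obtain
$$
\|\beta'\|\le\Lambda\|\beta\|\qquad\text{and}\qquad\|\beta(\Theta_v(g))\|\le\|\beta'(g)\|+2\rho\|\beta\|\quad\text{for all }g\in L.
$$
Applying this step $j$ times bounds the quantity in the statement by $\big(\Lambda^j|g|+2\rho\sum_{i<j}\Lambda^i\big)\|\beta\|$. Since $\Lambda\ge2$, the proposition follows.
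\end{proof}

For the Basilica group we take $K=\B'$, as Lemma~\ref{lem:length} allows. Here $[K,K]$ has infinite index, and we need a copy of $\B$ inside it.

\begin{lem}\label{lem:theta}
There is a homomorphism $\theta:\B\to[\B',\B']$ such that $\theta(g)$ fixes the word $1111$ and has section $g$ there.
\end{lem}

\begin{proof}
For $\xi,\zeta\in\{1,-1\}$ define tree automorphisms by the recursion
$$
u_{\xi,\zeta}=\big(u_{\zeta,\xi}\,a^{(1-\zeta)/2},\ u_{\zeta,\xi}\big).
$$
We claim that $u_{\xi,\zeta}^{-1}au_{\xi,\zeta}=a^\xi$ and $u_{\xi,\zeta}^{-1}bu_{\xi,\zeta}=b^\zeta$. Suppose that these identities hold on $X^n$ for all choices of signs. Then on $X^{n+1}$ the two left-hand sides act as $(e,b^\xi)=a^\xi$ and $(a^{(\zeta-1)/2},a^{(\zeta+1)/2})\e=b^\zeta$. This proves the claim by induction. In particular, $\B$ has an automorphism $\varphi$ with $\varphi(a)=a$ and $\varphi(b)=b^{-1}$.

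By Lemma~\ref{lem:length}, $\tau(g)=(\varphi(g),g)$ is an endomorphism of $\B$. By~\eqref{eq:AB} we have $A(\tau(g))=0$ and $B(\tau(g))=2A(g)$. Hence $\tau^2(\B)\subseteq\B'$, and so $\tau^4(\B)\subseteq\tau^2(\B')\subseteq[\B',\B']$. Take $\theta=\tau^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\beta$ be a cocycle in a $\kappa$-convex space with $\|\beta(g)\|\gtrsim|g|^\alpha$, where $\alpha>0$. We show that $\alpha\le\frac12$.

Suppose first that $G=\B$. Use Proposition~\ref{prop:iterate} with $L=\B$, with $\theta$ from Lemma~\ref{lem:theta}, and with all the $v_i$ equal to $v=1^m$. The element $g_j=\Theta_v^j(a^6)$ has section $a^6$ at level $(m+4)j$. Since $\ell(a^6)>6$, inequality~\eqref{eq:down} gives $\ell(g_j)\ge2^{mj/2}$. Letting $j\to\infty$, we deduce that $2^{\alpha m/2}\le C\sqrt{D_m}$. By Lemma~\ref{lem:dist} we have $D_m\lesssim2^{m/2}$. As $C$ does not depend on $m$, this forces $\alpha\le\frac12$.

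In the second case take $L=[K,K]$, which has finite index, and let $\theta$ be the identity. Put $\lambda=\limsup_mD_m^{1/m}$, so that $1\le\lambda\le|X|$. A word of length $n$ can be cut into blocks of length $m$ and a remainder of length less than $m$. Applying Proposition~\ref{prop:iterate} and then letting $m\to\infty$, we get for every $g\in L$,
\begin{equation}\label{eq:lambda}
\limsup_{n\to\infty}\ \max_{u\in X^n}\|\beta(\iota_u(g))\|^{1/n}\le\sqrt\lambda.
\end{equation}

We compare this with two lower bounds on $|\iota_u(g)|$ for $g\ne e$. The path from $u$ along a word for $\iota_u(g)$ must meet one of the boundedly many vertices at which a generator has a nontrivial section. So the balls of radius $\max_u|\iota_u(g)|$ around these vertices cover the connected graph $X^n$, and therefore $\max_u|\iota_u(g)|\gtrsim D_n$. In addition, $G$ is contracting~\cite[Sections 2.11 and 3.9]{Nek}: there are $\eta>1$ and $C'$ such that $|h_u|\le C'\eta^{-n}|h|+C'$ for all $h\in G$ and $u\in X^n$. As $L$ is infinite, we can choose $g\in L$ with $|g|>C'$, and then $|\iota_u(g)|\gtrsim\eta^n$. Now~\eqref{eq:lambda} implies that $\max\{\lambda,\eta\}^\alpha\le\sqrt\lambda$, and again $\alpha\le\frac12$.

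This proves the theorem for $\kappa$-convex spaces, and hence for $L_p$ with $p\in(1,2]$. Finally, $L_1$ equipped with the metric $\|x-y\|_1^{1/p}$ embeds isometrically into $L_p$: send a function to the signed indicator of the region between its graph and the axis. Therefore $\alpha_1^*(G)\le p\,\alpha_p^*(G)\le p/2$ for every $p\in(1,2]$, and we let $p\to1$.
\end{proof}

\section{Open problems}

Theorem~\ref{thm:speed} determines the escape exponent, but it leaves a logarithmic gap.

\begin{ques}
Is $\E|W_t|\lesssim t^{2/3}$ on the Basilica group?
\end{ques}

Our proof treats every section at level $k$ as if it were as long as the longest one. Removing the logarithms seems to require information on the joint distribution of the sections.

\begin{ques}
What is $\alpha_p^*(\B)$ for $p>2$?
\end{ques}

By Theorem~\ref{thm:embed}, Theorem~\ref{thm:speed} and~\eqref{eq:markov}, it lies in $\left[\frac12,\frac34\right]$.

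\begin{ques}
Does every finitely generated weakly branch group $G$ satisfy $\alpha_1^*(G)\le\frac12$?
\end{ques}

Lemma~\ref{lem:bessel} holds for every countable amenable group of automorphisms of a rooted tree. Self-similarity enters only in Lemma~\ref{lem:root} and in the iteration.

\end{document}
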